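\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Hal\'asz's Theorem, and a small refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N56, 11N37}
\keywords{Multiplicative functions, Hal\'asz's theorem, integral delay equations}

\begin{abstract}
Hal\'asz's Theorem controls the mean value of a multiplicative function $f$ by the size of its Dirichlet series near the $1$-line. Granville, Harper and Soundararajan proved a sharp form of it for all $f$ with $|\Lambda_f|\le\kappa\Lambda$. We give a short proof of their theorem, which also shows that its secondary term may be deleted. By interpolating the partial sums of $\Lambda_f$ linearly between consecutive squares, we find that the mean value of $f$ satisfies an integral equation with a bounded kernel, up to an error that can be absorbed. One application of Plancherel's theorem then finishes the proof. All that we need about the distribution of primes is the Brun--Titchmarsh inequality.
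\end{abstract}

\maketitle

\section{Introduction}

\noindent To a multiplicative function $f$ we attach the series $F(s)=\sum_{n\ge1}f(n)n^{-s}$ and the coefficients $\Lambda_f(n)$ of $-F'(s)/F(s)$, which are determined by
\begin{equation}\label{conv}
f(n)\log n=\sum_{dm=n}\Lambda_f(d)f(m).
\end{equation}
As in \cite{GHS}, for $\kappa>0$ we say that $f\in{\mathcal C}(\kappa)$ if $|\Lambda_f(n)|\le\kappa\Lambda(n)$ for every $n$. For such $f$, induction in \eqref{conv} shows that $|f(n)|$ is at most the $n$-th coefficient of $\zeta(s)^\kappa$. Also $\log F(s)=\sum_{n\ge2}\Lambda_f(n)/(n^s\log n)$ is majorized term by term by $\kappa\log\zeta(s)$. Hence, for $\sigma>0$ and real $t$,
\begin{equation}\label{Fbounds}
\zeta(1+\sigma)^{-\kappa}\le|F(1+\sigma+it)|\le\sum_{n=1}^\infty\frac{|f(n)|}{n^{1+\sigma}}\le\Big(1+\frac1\sigma\Big)^{\kappa}.
\end{equation}
Implied constants in this paper depend at most on $\kappa$.

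\subsection{Hal\'asz's Theorem without a secondary term}
Our aim is to give a simple proof of the following result.

\begin{theorem}[Hal\'asz's Theorem]\label{main}
Fix $\kappa>0$. If $x$ is sufficiently large in terms of $\kappa$, then every $f\in{\mathcal C}(\kappa)$ satisfies
$$
\sum_{n\le x}f(n)\ll_\kappa\frac{x}{\log x}\int_{1/\log x}^1\Big(\max_{|t|\le(\log x)^\kappa}\Big|\frac{F(1+\sigma+it)}{1+\sigma+it}\Big|\Big)\frac{d\sigma}{\sigma}.
$$
\end{theorem}

From this one obtains a bound that involves $F$ on a single line.

\begin{corollary}\label{cor}
With $f$ and $x$ as in Theorem \ref{main}, write
$$
\max_{|t|\le(\log x)^\kappa}\Big|\frac{F(1+1/\log x+it)}{1+1/\log x+it}\Big|=e^{-M}(\log x)^\kappa.
$$
Then
$$
\sum_{n\le x}f(n)\ll_\kappa(1+M)e^{-M}x(\log x)^{\kappa-1}.
$$
\end{corollary}

These statements contain Theorem 1.1 and Corollary 1.2 of Granville, Harper and Soundararajan \cite{GHS}, where each bound has the additional term $x(\log\log x)^\kappa/\log x$. Deleting that term is an improvement only when $\kappa>1$, since Lemma 2.7 of \cite{GHS} shows that the integral in Theorem \ref{main} is always $\gg\log\log x$.

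The proof in \cite{GHS} factors $f$ into parts supported on small and on large primes, and expresses the mean value as a triple integral. It uses Shiu's theorem \cite{Shiu} to discard secondary sums and to truncate Perron's formula, and ends with a mean value theorem for Dirichlet polynomials supported on prime powers. (Ku\'s \cite{Kus} has recently followed the same route over ${\mathbb Z}[i]$.) When $|f(n)|\le1$ there are also the arguments of Hal\'asz \cite{Hal1,Hal2}, refined in \cite{Mon,GSDecay}, and the short proof in \cite{GHSshort}. The last of these again uses a truncated Perron formula and the mean value theorem, after dividing a triple convolution into about $\log\log x$ pieces. In place of the maximum of $|F(s)/s|$, the bounds in \cite{Mon,GHSshort} involve an $\ell^2$ sum of its maxima over unit intervals, and Proposition 1 of \cite{GSDecay} involves the maximum of $|F(s)|$. Our proof does not factor $f$, and uses neither Perron's formula, nor a mean value theorem for Dirichlet polynomials, nor any bound for $f$ in short intervals.

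The closest earlier argument concerns a model problem, namely the integral equation of Wirsing \cite{Wir}, which is \eqref{delay} below without its error term. Granville and Soundararajan \cite[Proposition 3.1]{GSDecay} bound its solutions very quickly by the method of Hal\'asz and Montgomery. Our Lemma \ref{planch}, and our use of the equation twice, come from that proof. The passage from multiplicative functions to the model in \cite[Proposition 1]{GSSpec} assumes that $f$ equals $1$ on the small primes, and is not accurate enough for Theorem \ref{main}. What we believe to be new is Proposition \ref{key}, which shows that the mean value of every $f\in{\mathcal C}(\kappa)$ satisfies such an equation so closely that the proof for the model applies. Its ingredients are familiar. Brun--Titchmarsh is used to average the primes over short intervals in \cite[Lemma 2.6]{GHS}, for example; replacing the primes by a bounded function is in the spirit of Green's transference principle \cite{Green}; and the remainder is handled by Dirichlet's hyperbola method and the standard device of absorbing a supremum.

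Both results are proved in Section 2. We do not treat the variants for short intervals and arithmetic progressions that are also given in \cite{GHS}.

\section{An integral equation for the mean value: Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\noindent Fix $f\in{\mathcal C}(\kappa)$, and for $x\ge1$ and $u\ge0$ put
$$
S(x)=\sum_{n\le x}f(n),\qquad A(u)=e^{-u}S(e^u),\qquad N(u)=1+\sup_{0\le v\le u}v|A(v)|.
$$
Our task is to bound $N(\log x)$. Taking $\sigma=1/(u+1)$ in \eqref{Fbounds} gives the crude estimate
\begin{equation}\label{crude}
|A(u)|\le\sum_{n\le e^u}\frac{|f(n)|}{n}\le e(u+2)^\kappa,
\end{equation}
so that $N(u)$ is finite. We write $(A*\chi)(u)=\int_0^uA(u-v)\chi(v)\,dv$.

\begin{proposition}\label{key}
There is a step function $\chi:[0,\infty)\to{\mathbb C}$, depending only on $f$, such that $\chi(v)\ll1$ for all $v\ge 0$, and
\begin{equation}\label{delay}
uA(u)=(A*\chi)(u)+O\Big(\frac{N(u)}{\sqrt u}\Big)\qquad\text{for all }u\ge16.
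\end{equation}
\end{proposition}

To see why this should suffice, ignore the error term. As $\chi$ is bounded, the equation gives $uA(u)\ll\int_0^u|A(v)|\,dv$, and it also lets us replace $A(v)$ in this integral by $(A*\chi)(v)/v$. The Laplace transform of $A$ is $F(1+z)/(1+z)$, the function in Theorem \ref{main}. That of $\chi$, unlike $F'/F$, is always square integrable along whole vertical lines, so Plancherel's theorem applies with no truncation. The error term does involve the quantity that we wish to bound, but with a coefficient small enough for it to be absorbed.

\subsection{Interpolating at the squares}
For $y\ge1$ define
$$
\Psi(y)=\log y+\sum_{d\le y}\Lambda_f(d).
$$
Summing \eqref{conv} over $n\le x$, and adding $\sum_{m\le x}f(m)\log(x/m)$ to both sides, we obtain
\begin{equation}\label{identity}
S(x)\log x=\sum_{m\le x}f(m)\Psi(x/m).
\end{equation}
Let $P$ be the function that agrees with $\Psi$ at $1,4,9,\ldots$ and is linear on each interval $[k^2,(k+1)^2]$, and let $P'$ be its right derivative. The remainder $R=\Psi-P$ vanishes at every square. Stieltjes integrals from $a$ to $b$ will be taken over $(a,b]$.

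\begin{lemma}\label{interp}
For all $y\ge1$ and all integers $K\ge2$ we have
$$
P'(y)\ll1,\qquad R(y)\ll\sqrt y,\qquad\text{and}\qquad\int_1^{K^2}\frac{|dR(y)|}{y}\ll\log K.
$$
\end{lemma}

\begin{proof}
We use the Brun--Titchmarsh inequality in the form $\pi(y+z)-\pi(y)\ll z/\log z$, uniformly for $y\ge0$ and $z\ge2$ (see \cite[Theorem 2]{MV}). Let $k\ge1$ be an integer. A prime power in $I_k=(k^2,(k+1)^2]$ is either a prime, or a power of a prime $p\le k+1$. The values of $\Lambda$ at the powers of any one prime in $I_k$ add up to at most $2\log(k+1)$. Therefore
$$
\int_{I_k}|d\Psi|\le\log4+2\kappa\log(k+1)\Big(\pi((k+1)^2)-\pi(k^2)+\pi(k+1)\Big)\ll k.
$$
Since $I_k$ has length $2k+1$, the slope of $P$ there is $\ll1$, and so $\int_{I_k}|dR|\ll k$ as well. As $R(k^2)=0$, this gives $R(y)\ll k\le\sqrt y$ for $y\in I_k$. It also bounds the integral in the lemma by $\ll\sum_{k<K}k/k^2\ll\log K$.
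\end{proof}

\subsection{Bounding the remainder}
We now insert $\Psi=P+R$ into \eqref{identity}.

\begin{proof}[Proof of Proposition \ref{key}]
Take $\chi(v)=P'(e^v)$, which is $\ll1$ by Lemma \ref{interp}, and let $x=e^u$. Since $P(1)=\Psi(1)=0$,
$$
\sum_{m\le x}f(m)P(x/m)=\int_1^xS(x/y)P'(y)\,dy=x\,(A*\chi)(u).
$$
The left side of \eqref{identity} is $xuA(u)$, so it remains to show that
\begin{equation}\label{rem}
\sum_{m\le x}f(m)R(x/m)\ll\frac{xN(u)}{\sqrt u}.
\end{equation}
Let $K=\lfloor e^{\sqrt u}\rfloor$, and note that $K^2\le\sqrt x$ because $u\ge16$. By Lemma \ref{interp} and \eqref{crude}, the terms in \eqref{rem} with $m\le x/K^2$ contribute
$$
\ll\sum_{m\le x/K^2}|f(m)|\sqrt{\frac xm}\le\frac xK\sum_{m\le x}\frac{|f(m)|}{m}\ll xu^\kappa e^{-\sqrt u}\ll\frac{x}{\sqrt u}.
$$
In the other terms we write $R(x/m)=\int_1^{x/m}dR(y)$. They contribute
$$
\int_1^{K^2}\big(S(x/y)-S(x/K^2)\big)\,dR(y)=\int_1^{K^2}S(x/y)\,dR(y),
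$$
as $R(1)=R(K^2)=0$. Here $\log(x/y)\ge u/2$, so that $|S(x/y)|\le2xN(u)/(uy)$ by the definition of $N(u)$. By Lemma \ref{interp} the integral is therefore
$$
\ll\frac{xN(u)}{u}\log K\le\frac{xN(u)}{\sqrt u},
$$
which proves \eqref{rem}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
From now on $x$ is large, and we set
$$
U=\log x,\qquad H(\sigma)=\sup_{t\in{\mathbb R}}\Big|\frac{F(1+\sigma+it)}{1+\sigma+it}\Big|,\qquad{\mathcal I}=\int_{1/U}^1H(\sigma)\frac{d\sigma}{\sigma}.
$$

\begin{lemma}\label{planch}
With $\chi$ as in Proposition \ref{key}, we have
$$
\int_2^U|(A*\chi)(u)|\frac{du}{u}\ll{\mathcal I}.
$$
\end{lemma}

\begin{proof}
For $\sigma>0$ put $A_\sigma(u)=e^{-\sigma u}A(u)$ and $\chi_\sigma(u)=e^{-\sigma u}\chi(u)$, extended by zero to $u<0$. Both lie in $L^1\cap L^2$, by \eqref{crude} and the bound on $\chi$. The Fourier transform of $A_\sigma$ is
$$
\int_0^\infty A(u)e^{-(\sigma+it)u}\,du=\sum_{n=1}^\infty f(n)\int_{\log n}^\infty e^{-(1+\sigma+it)u}\,du=\frac{F(1+\sigma+it)}{1+\sigma+it}.
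$$
Since $e^{-\sigma u}(A*\chi)(u)=(A_\sigma*\chi_\sigma)(u)$, Cauchy--Schwarz and then Plancherel's theorem give
$$
\int_0^\infty|(A*\chi)(u)|e^{-2\sigma u}\,du\le\frac{\|A_\sigma*\chi_\sigma\|_2}{\sqrt{2\sigma}}\le\frac{H(\sigma)\|\chi_\sigma\|_2}{\sqrt{2\sigma}}\ll\frac{H(\sigma)}{\sigma}.
$$
Integrate this over $1/U\le\sigma\le1$. If $2\le u\le U$ then this range contains $[1/u,2/u]$, so that $\int_{1/U}^1e^{-2\sigma u}\,d\sigma\ge e^{-4}/u$, and we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $N=N(U)$, and let $w$ be a parameter with $16\le w\le U$. Since $\chi\ll1$, the equation \eqref{delay} shows that
$$
u|A(u)|\ll\int_0^U|A(v)|\,dv+\frac{N}{\sqrt w}\qquad\text{for }w\le u\le U.
$$
Dividing \eqref{delay} by $u$, integrating, and applying Lemma \ref{planch}, we also find that
$$
\int_w^U|A(u)|\,du\ll{\mathcal I}+N\int_w^\infty\frac{du}{u^{3/2}}\ll{\mathcal I}+\frac{N}{\sqrt w}.
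$$
By \eqref{crude} we have $\int_0^w|A(v)|\,dv\ll w^{\kappa+1}$, and $u|A(u)|\ll w^{\kappa+1}$ for $0\le u\le w$. Together these estimates give
$$
N\le C\Big({\mathcal I}+w^{\kappa+1}+\frac{N}{\sqrt w}\Big),
$$
where $C\ge2$ depends only on $\kappa$, and in particular not on $w$. Choose $w=4C^2$, as we may for large $x$. The last term then contributes $N/2$, and as $N$ is finite we conclude that
\begin{equation}\label{almost}
\frac{\log x}{x}|S(x)|\le N\ll{\mathcal I}+1.
\end{equation}

Finally, let ${\mathcal J}$ be the integral in the statement of the theorem. If $|t|>U^\kappa$ and $0<\sigma\le1$, then $|F(1+\sigma+it)/(1+\sigma+it)|\le(2/(\sigma U))^\kappa$ by \eqref{Fbounds}, and so ${\mathcal I}\le{\mathcal J}+2^\kappa/\kappa$. The lower bound in \eqref{Fbounds}, for $t=0$ and $\frac12\le\sigma\le1$, shows that ${\mathcal J}\gg1$. Thus ${\mathcal I}+1\ll{\mathcal J}$, and \eqref{almost} yields the theorem.
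\end{proof}

As in \cite{GHS}, the corollary is deduced by the maximum modulus principle.

\begin{proof}[Proof of Corollary \ref{cor}]
Put $L=e^{-M}U^\kappa$. On the line $\mathrm{Re}(s)=1+1/U$ we have $|F(s)|\le(2U)^\kappa$. Considering $|\mathrm{Im}(s)|\le U^\kappa$ and $|\mathrm{Im}(s)|>U^\kappa$ separately, we see that on this line
$$
\Big|\frac{F(s)}{s}\Big|\le\max(L,2^\kappa)\qquad\text{and}\qquad\Big|\frac{F(s)}{s^2}\Big|\le\max\big(L,(2/U)^\kappa\big).
$$
Both functions are holomorphic in $\mathrm{Re}(s)\ge1+1/U$ and tend to zero there as $|s|\to\infty$, so both bounds hold throughout this half-plane. The second, at $s=2$, together with \eqref{Fbounds}, shows that $L\gg1$ once $x$ is large. The first then gives $H(\sigma)\ll L$ for $\sigma\ge1/U$. Also $H(\sigma)\ll\sigma^{-\kappa}$ for $\sigma\le1$, by \eqref{Fbounds}. Substituting $\sigma=e^{v/\kappa}/U$, we obtain
$$
{\mathcal J}\le{\mathcal I}\ll U^\kappa\int_0^\infty\min(e^{-M},e^{-v})\,dv.
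$$
If $M\ge0$ the last integral equals $(1+M)e^{-M}$. If $M<0$ it equals $1$, which is at most $2(1+M)e^{-M}$ because $M\ge-\kappa/U\ge-\frac12$ by \eqref{Fbounds}. The corollary now follows from Theorem \ref{main}.
\end{proof}

\end{document}
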